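# Safe higher-order languages can be pumped

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pumping lemma for the tree and word languages of safe grammars of every order, and thus for all languages of higher-order pushdown automata. Its statement is due to Asada and Kobayashi, who established it for trees up to order 2 and words up to order 3. We also prove their higher-order version of Kruskal's theorem for the safe λ-calculus, at every type.

---

The regular, context-free and indexed languages are levels 0, 1 and 2 of a hierarchy introduced by Maslov (1974) and Damm (1982). Level $n$ consists of the languages of *safe* grammars of order $n$, or equivalently of pushdown automata of order $n$ (Damm and Goerdt 1986). Each of the first three levels has a pumping lemma, the last one being due to Hayashi (1973). The lemmas of Parys (2012) and Kobayashi (2013) hold at all orders, but they concern pushdown graphs and deterministic schemes rather than the languages of nondeterministic grammars.

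Asada and Kobayashi (2017) proposed a statement for all orders. Write $\exp_0(x)=x$ and $\exp_{n+1}(x)=2^{\exp_n(x)}$.

> Every infinite tree language of order $n$ contains a chain $\pi_0\prec\pi_1\prec\cdots$ for homeomorphic embedding, with $|\pi_i|\le\exp_n(ci+d)$ for some constants $c,d$. For word languages the bound is $\exp_{n-1}(ci+d)$.

They derived it from a conjectural extension of Kruskal's theorem to simply typed λ-terms (their Conjecture 7, or the weaker Conjecture 8). They proved this extension up to order 2. In 2018 they reached order 3 for a variant that compares only the numbers of occurrences of letters. To our knowledge the statement has remained open for safe tree grammars of order at least 3 and safe word grammars of order at least 4.

We prove it for safe grammars of all orders, and we prove the extension of Kruskal's theorem for the safe λ-calculus. Asada and Kobayashi posed both questions without a safety assumption. Our proof needs that assumption, and we claim nothing about unsafe terms.

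The method has a parallel in Padovani's (2013) proof that Ticket Entailment is decidable. He works with λ-terms whose free variables obey an ordering discipline, and records in a *blueprint* how these variables can be reached. He cuts out stretches between nodes that look alike, shows that terms can follow such *vertical compressions*, and concludes with a relation that is almost full without being assumed transitive. Safety is another discipline on free variables, and our proof has a similar outline and borrows his term *compression*. The new difficulty is that a compression has to survive the evaluation of the term, one order after another.

### Summary

In Section 1 we evaluate safe terms by a fixed sequence of simple tree transducers, called *sweeps*. Section 2 defines a compression relation on trees. Section 3 contains the key lemma: sweeps preserve compressions. In Section 4 we prove that compression is almost full, and in Section 5 we construct chains of strict compressions. Section 6 deduces the two theorems. The pumping lemma does not depend on Section 4.

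## Preliminaries

Trees are finite, ordered, and built over finite ranked alphabets. We write $x\le y$ when the node $x$ is an ancestor of $y$ or equal to it. The path from $x$ to $y$ is $[x,y]$, and $|T|$ is the number of nodes of $T$.

*Homeomorphic embedding* is the least relation $\preceq$ such that:

- $a(T_1,\dots,T_k)\preceq a(T'_1,\dots,T'_k)$ if $T_i\preceq T_i'$ for all $i$,
- $T\preceq a(T'_1,\dots,T'_k)$ if $T\preceq T'_i$ for some $i$.

Its strict part is $\prec$. Words are unary trees, on which $\preceq$ is the scattered subword order.

A sequence $x_0,x_1,\dots$ is *bad* for a relation $R$ if $x_i\,R\,x_j$ holds for no $i<j$. A relation with no infinite bad sequence is *almost full*. By Ramsey's theorem, finite intersections and products of almost full relations are almost full.

*Definable* means definable in monadic second-order logic. All labellings of nodes take finitely many values. The following facts are standard (Courcelle and Engelfriet 2012).

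- **(P1)** The definable sets of trees are the regular ones.
- **(P2)** A definable labelling is a function of a pair $(\beta,\tau)$. Here $\beta$ is computed by a deterministic bottom-up automaton, and $\tau$ by a deterministic top-down automaton that reads each letter together with the values of $\beta$ at its children.
- **(P3)** For each definable labelling there are congruences of finite index on trees and on one-hole contexts such that replacing a subtree or a one-hole factor by an equivalent one changes no label outside it.
- **(P4)** The lexicographically least labelling that satisfies a given formula is definable.

We also use the following consequence of the deterministic factorisation theorem of Colcombet (2007).

- **(P5)** For each finite semigroup $S$ there is a deterministic finite automaton over the alphabet $S$, whose states have positive integer *levels*, with this property. Give each position $0,\dots,n$ of a word $s_1\cdots s_n$ the level of the state reached there. If $i<j<k$ have the same level and no position between $i$ and $k$ has a greater one, then $s_{i+1}\cdots s_k=s_{i+1}\cdots s_j$ in $S$.

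## 1. From safe λ-calculus to sweeps

The material of this section is known in substance. Its purpose is to put the evaluation of safe terms by iterated substitution (Damm 1982) in the form we need.

### 1.1. Safe terms and grammars

The type $o$ has order 0. If $\sigma_1,\dots,\sigma_k$ all have order $m-1$, where $k\ge1$, and $\rho$ has order at most $m-1$, then $(\sigma_1,\dots,\sigma_k)\to\rho$ is a type of order $m$. These are the homogeneous simple types, with arguments of equal order grouped into *blocks*.

Terms are built from variables, letters $a(M_1,\dots,M_k)$ of an alphabet $\Sigma$ at type $o$, abstractions $\lambda x_1\dots x_k.M$ and applications $MN_1\dots N_k$. Abstractions and applications always involve a whole block. An incomplete application is read as its η-expansion. The order of a term is that of its type. The normal form of a closed term $M$ of type $o$ is a tree, written $\mathrm{tree}(M)$.

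**Definition 1.1.** A term is *safe* if each of its subterms of order $m$ has only free variables of order at least $m$.

Safety is preserved by β-reduction. Indeed, a subterm in which $x_i$ is free has order at most that of $x_i$, while the free variables of the operand that replaces $x_i$ have at least that order.

In a safe term, a variable of order $m-1$ is bound by the nearest enclosing abstraction of order $m$ (compare Blum and Ong 2009). It can therefore be named by its type and its position in the block. We tag abstractions and applications with their types. Once a finite set of types is fixed, safe terms are then trees over a finite alphabet.

A *grammar* has finitely many typed nonterminals, a start symbol of type $o$, and finitely many rules $A\to\lambda\bar x_1\dots\lambda\bar x_p.t$, with $t$ applicative of type $o$. It generates trees by outermost rewriting. Its order is the greatest order of a nonterminal. It is *safe* if its right-hand sides are closed safe terms, nonterminals being treated as constants. This includes, after η-expansion, all grammars that are safe in the sense of Knapik, Niwiński and Urzyczyn (2002).

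We add three letters: a binary $+$, a unary $\bullet$ and a leaf $\Omega$. A *resolution* of a tree is a set of nodes that contains the root, exactly one child of each of its $+$-nodes, all children of its other nodes, and no $\Omega$. Its *value* is the $\Sigma$-tree obtained by contracting its nodes labelled $+$ or $\bullet$.

**Lemma 1.2.** *For every safe grammar of order $n$ there is a regular set $\mathcal R$ of closed safe terms of type $o$, with subterms of order at most $n$, such that the language of the grammar is the set of values of resolutions of the trees $\mathrm{tree}(M)$, $M\in\mathcal R$.*

*Proof.* Starting from the start symbol, replace each nonterminal $A$ either by $\lambda\bar x_1\dots\lambda\bar x_p.(t_1+\dots+t_k)$, where the $t_i$ are the bodies of its rules, or by $\lambda\bar x_1\dots\lambda\bar x_p.\Omega$. The finite results form a regular set. A derivation in the grammar unfolds the rules to a finite depth and chooses one rule at each call. A resolution of a sufficiently deep unfolding makes exactly such choices. ∎

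### 1.2. Sweeps

**Definition 1.3.** A *sweep* $Y$ has a finite set of *modes*, one of them initial. A *configuration* in a tree $T$ is an *entry* into a node or an *exit* from a node, together with a mode. The *site* of an entry into $x$ is $x$. The site of an exit from $x$ is the parent of $x$.

A finite table assigns to each configuration an output letter, of some rank $k$, and $k$ successors. The table reads the mode, the letter at the site, whether the configuration is an entry or an exit, and in the latter case which child is exited. Each successor is an entry into a child of the site or an exit from the site. After an exit from a child, only children to its right may be entered. An exit from the root has no site and outputs a leaf determined by its mode.

A *walk* is a sequence of configurations, each a successor of the previous one. Unless another start is specified, it begins with the entry into the root in the initial mode. The output $Y(T)$ is the tree of walks, each labelled by the output letter of its last configuration.

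Successors are distinguished by their positions in the table. A walk enters and exits each node at most once. Hence walks have length $O(|T|)$, and $|Y(T)|\le2^{O(|T|)}$.

**Lemma 1.4.** *Fix a deterministic bottom-up automaton on outputs. Its state at a walk depends only on the last configuration, and is definable in $T$. In particular, inverse images of regular sets under sweeps are regular.*

*Proof.* The configurations form an acyclic graph definable in finitely many copies of $T$. The states are its unique labelling consistent with the automaton. ∎

**Lemma 1.5.** *Fix a finite set of types of order at most $n$. There is a composition $F$ of $n$ sweeps such that, for every closed safe $M:o$ using only these types, erasing $\bullet$ from $F(M)$ gives $\mathrm{tree}(M)$.*

*Proof.* Let $m\ge 1$. Consider a closed safe term of type $o$ with subterms of order at most $m$, possibly interspersed with $\bullet$'s. It has no variable of order $m$. So each subterm of order $m$ is an abstraction in operator position. Call the application containing it an *$m$-redex*. Define a sweep as follows.

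- On entering a variable of order $m-1$ at position $i$ of its block, output $\bullet$ and exit in mode $i$.
- On entering an $m$-redex, an abstraction of order $m$ or a $\bullet$, output $\bullet$ and enter the first child.
- On entering any other node, output its letter and enter each child.
- On exiting in mode $i$ from the operator of an $m$-redex, output $\bullet$ and enter the $i$-th operand.
- On exiting in mode $i$ from any other child, output $\bullet$ and exit from its parent in mode $i$.

Complete the table arbitrarily. This sweep replaces each variable of order $m-1$ by the recursively processed operand to which it is bound. By safety, variables of lower order are free neither in the operator nor in the operands of an $m$-redex, so their bindings are undisturbed. Thus, up to $\bullet$, the sweep contracts all $m$-redexes. The result is safe and has no subterm of order $m$. Compose the sweeps for $m=n,\dots,1$. ∎

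## 2. Compressions

Cutting a stretch out of a term need not produce a subword, or a subtree in the sense of $\preceq$, of its output. The stretch may overwrite a parameter, so that the code below it receives an unrelated value. The remedy is to cut only a stretch whose end repeats what precedes the cut, so that the overwritten parameter is computed again.

We measure how much is repeated by means of levels. The restriction on levels in the stretch is Friedman's gap condition (Simpson 1985). Gap embeddings controlled by a finite monoid were used by Daligault, Rao and Thomassé (2010) for classes of graphs.

**Definition 2.1.** A *gauge* consists of a definable labelling $\mathrm{st}$ of nodes by *states*, a level in $\{1,\dots,N\}$ for each state, and an integer $r\ge1$. We write $\mathrm{lev}(x)$ for the level of $\mathrm{st}(x)$.

A node $u$ is *open at* $x$ if $u\le x$ and no node of $[u,x]$ has level greater than $\mathrm{lev}(u)$. In that case $d(u,x)$ is the number of nodes of level $\mathrm{lev}(u)$ in $(u,x]$.

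**Definition 2.2.** Let $T,T'$ be trees, and let some nodes of $T'$ be declared *blocked* (by default, none). The relation $\lhd$ between nodes of $T$ and nodes of $T'$ is defined inductively. We have $x\lhd x'$ if $\mathrm{st}(x)=\mathrm{st}(x')$ and one of the following holds.

- **(S)** The node $x'$ is not blocked, $x$ and $x'$ have the same letter, and corresponding children are related by $\lhd$. We then call $(x,x')$ a *step*.
- **(J)** Some $u$ open at $x$, with $d(u,x)\ge r$, recurs below $x'$.

Here *$u$ recurs below $x'$* means that $u\lhd u'$ for some $u'>x'$ such that no node of $[x',u']$ has level greater than $\mathrm{lev}(u)$.

We call $T$ a *compression* of $T'$, written $T\sqsubseteq T'$, if their roots are related.

Without blocked nodes, identical subtrees with identical states are related by (S) alone. Refining the states while keeping their levels can only make $\lhd$ smaller. We never assume that $\lhd$ is transitive. Blocked nodes will serve to detect strict growth.

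**Lemma 2.3.** *Let $T\sqsubseteq T'$. Suppose each tree has a chosen resolution, and the state of a node tells whether the node belongs to it. Then the values satisfy $\pi\preceq\pi'$. If the resolution of $T'$ contains a blocked $\Sigma$-node, then $\pi\prec\pi'$.*

*Proof.* Let $\pi_x$ be the value below $x$. We show by induction on $x\lhd x'$, for $x$ in the resolution, that $\pi_x\preceq\pi'_{x'}$ and that $|\pi_x|$ is at most the number of unblocked nodes of $\pi'_{x'}$. Case (S) is immediate. In case (J) the node $u$ is in the resolution, hence so is $u'$, and $\pi_x\preceq\pi_u\preceq\pi'_{u'}\preceq\pi'_{x'}$. The count follows in the same way. ∎

The next lemma allows the repeated part to begin anywhere.

**Lemma 2.4.** *Let $y\le x$ in $T$ and $x'<y'$ in $T'$, with $y\lhd y'$ and $\mathrm{st}(x)=\mathrm{st}(x')$. Suppose the greatest level $m$ on $[y,x]$ occurs there at least $r+1$ times, and all levels on $[x',y']$ are at most $m$. Then $x\lhd x'$.*

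*Proof.* By induction on the size of the subtree at $y'$. If $y$ has level $m$, apply (J). Otherwise, if $(y,y')$ is a step, pass to the child of $y$ towards $x$ and the corresponding child of $y'$.

In the remaining case, some $v$ open at $y$ with $d(v,y)\ge r$ recurs below $y'$, at a node $v'$. If $\mathrm{lev}(v)\ge m$, then $v$ is open at $x$ and recurs below $x'$, so (J) applies. If $\mathrm{lev}(v)<m$, use the induction hypothesis with $(v,v')$. ∎

## 3. Sweeps preserve compressions

Fix a sweep $Y$ and a gauge $\widetilde{\mathcal G}$ on its outputs, with parameter $\tilde r$. We construct a gauge $\mathcal G$ on inputs such that $T\sqsubseteq T'$ implies $Y(T)\sqsubseteq Y(T')$.

A walk may cross a cut stretch twice, once going down and once going up. In both directions it travels along a long repeated part. That journey will supply the repetition required in the output.

### 3.1. The summary of a path

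By (P2) we may refine $\widetilde{\mathcal G}$ so that its states are pairs $(\beta,\tau)$. By Lemma 1.4, $\beta$ depends only on the last configuration of a walk. The *phase* of a walk is the pair formed by its last mode and its value of $\tau$.

From now on configurations carry phases instead of modes. Each configuration, reachable or not, determines an output tree with states. It therefore has a level and can stand on the right of $\lhd$. A configuration of $T'$ is blocked if its site is blocked.

For nodes $x<y$ and an output level $m$, define two relations on phases:

- $(p,q)\in D_m(x,y)$ if some walk with all levels at most $m$ leads from the entry into $x$ in phase $p$ to the entry into $y$ in phase $q$.
- $(p,q)\in U_m(x,y)$ if some walk with all levels at most $m$ leads from the exit from $y$ in phase $p$ to the exit from $x$ in phase $q$.

The *summary* $\varphi(x,y)$ is the family of all these relations. It plays the role of a blueprint: for the sweeps of Lemma 1.5, it records how variables and their values can be reached across the path.

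Summaries are definable. They satisfy $\varphi(x,z)=\varphi(x,y)\varphi(y,z)$ in a finite semigroup, where the $D_m$ compose from left to right and the $U_m$ from right to left.

**Lemma 3.1.** *There is a $K\ge 1$ with the following property. Among any $K+1$ configurations on a walk there are four, $c_1,c_2,c_3,c_4$ in this order, with the same phase and such that the greatest level met from $c_1$ to $c_4$ is met at least $\tilde r+1$ times from $c_2$ to $c_3$.*

*Proof.* For large $K$, many of the chosen configurations have the same phase. They cut the walk into intervals, each containing its start but not its end. List the greatest level of each interval.

Every sufficiently long sequence over a finite ordered set has a factor whose maximum occurs at least $\tilde r+4$ times. This follows by induction on the number of values: if the greatest value occurs rarely, a long factor avoids it.

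In such a factor, take the intervals giving occurrences number $1$, $2$, $\tilde r+3$ and $\tilde r+4$ of the maximum. Their starting configurations are as required. ∎

**Definition 3.2.** The gauge $\mathcal G$ has parameter $3K$. The state of a node $x$ records:

1. the state of the automaton of (P5) after reading the summaries of the edges from the root to $x$, which gives $\mathrm{lev}(x)$;
2. the value of $\beta$ for every entry into $x$ and every exit from $x$;
3. the summary $\varphi(x^-,x)$, where $x^-$ is the nearest proper ancestor of level at least $\mathrm{lev}(x)$, if there is one.

By (P5), in any tree,
$$\varphi(x,z)=\varphi(x,y)\quad\text{if }x<y\le z\text{ have the same level and }x\text{ is open at }z.\tag{1}$$

### 3.2. Threads

Fix input trees $T$ and $T'$. When $(y,y')$ is a step and $c$ is a child of $y$, we write $c^\circ$ for the corresponding child of $y'$.

**Definition 3.3.** A *thread to* $(x,x')$ is a map $\alpha$ from the ancestors of $x$, including $x$, to nodes of $T'$ such that:

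- $\alpha x=x'$, and $y\lhd\alpha y$ for all $y\le x$;
- for each $y<x$, the pair $(y,\alpha y)$ is a step, and the child $c$ of $y$ towards $x$ satisfies $c^\circ\le\alpha c$, with all levels on $[c^\circ,\alpha c]$ at most $\mathrm{lev}(c)$.

A node $y\le x$ is *late* if some $u$ open at $y$, with $\mathrm{lev}(u)=\mathrm{lev}(y)$ and $d(u,y)\ge K$, recurs below $\alpha y$.

Lateness depends only on the pair $(y,\alpha y)$. If $(x,x')$ is a step, the thread extends to $(c,c^\circ)$ for every child $c$ of $x$.

**Lemma 3.4.** *Let $\alpha$ be a thread to $(x,x')$.*

1. *For $y\le z\le x$, no level on $[\alpha y,\alpha z]$ exceeds the greatest level on $[y,z]$.*
2. *Let $u$ be open at $x$ and recur below $x'$, at $u'$. Keeping $\alpha$ on the proper ancestors of $u$ and sending $u$ to $u'$ gives a thread. Moreover, every $y\in[u,x]$ with $\mathrm{lev}(y)=\mathrm{lev}(u)$ and $d(u,y)\ge K$ is late for $\alpha$.*
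3. *Let $y<z\le x$ have level $\ell$, with $y$ open at $z$. Let $v'\ge\alpha z$ have level $\ell$, with all levels on $[\alpha z,v']$ at most $\ell$. Then $\varphi(\alpha y,v')=\varphi(y,z)$.*

*Proof.* The first property follows from the definition, and the second from the first.

For the third, let $c$ be the first node of level $\ell$ in $(y,z]$. On the path from $\alpha y$ to $v'$, the first node after $\alpha y$ of level at least $\ell$ is $c^\circ$. Since $c$ and $c^\circ$ have the same state, Definition 3.2(3) gives $\varphi(\alpha y,c^\circ)=\varphi(y,c)$. Now apply (1) in both trees. ∎

We call the operation in (2) a *hop* to $(u,u')$.

### 3.3. The key lemma

We use the following terminology for walks in $T$.

- Let $h$ end with an entry into $x$ or an exit from $x$, and let $\mathrm{st}(x')=\mathrm{st}(x)$. Then $h$ *succeeds at* $x'$ if $h\lhd c'$, where $c'$ is respectively the entry into $x'$ or the exit from $x'$, in the same phase.
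- Let $g$ end with the entry into $x$. Then $x'$ *serves* $g$ if every extension of $g$ ending with an exit from $x$ succeeds at $x'$.
- If $h$ enters $y$, let $h_y$ be its prefix ending with that entry. A node $y$ of a thread $\alpha$ is *guarded for* $h$ if $\alpha y$ serves $h_y$ but $h_y$ does not succeed at $\alpha y$.

The last notion is meant for proofs by contradiction. A guarded node is one where we have already assumed failure.

**Lemma 3.5.** *Let $\alpha$ be a thread to $(x,x')$, and let $g$ end with the entry into $x$. Suppose $x'$ serves $g$, and every late proper ancestor of $x$ is guarded for $g$. Then $g$ succeeds at $x'$.*

*Proof.* By induction on the size of the subtree at $x'$. Assume that $g$ does not succeed at $x'$. Then $x$ is also guarded for $g$.

**(a) Moves at a step.** Let $\gamma$ be a thread to a step $(y,y')$ with $y'\ge x'$. Let $h$ end with the entry into $y$, or with an exit from a child $c$ of $y$. Suppose that:

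- all late nodes of $\gamma$ are guarded for $h$;
- every extension of $h$ ending with an exit from $y$ succeeds at $y'$.

We claim that $h$ succeeds at $y'$, or at $c^\circ$, respectively.

Treat the children from right to left, and the entry into $y$ last. The nodes $y$ and $y'$ have the same letter, and their states agree, as do those of their children. So the two configurations to be compared have the same state and output letter, and their successors correspond with equal phases. The configuration in $T'$ is not blocked.

A successor that exits $y$ succeeds by assumption. Consider a successor $h_1$ that enters a child $e$. The claim for $e$, already proved, shows that $e^\circ$ serves $h_1$. The induction hypothesis, applied to the thread extended to $(e,e^\circ)$, shows that $h_1$ succeeds. Rule (S) proves the claim.

If $(x,x')$ is a step, (a) already gives a contradiction. We may therefore assume that (J) applies to $(x,x')$.

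**(b) The plan.** Let $\ell$ be the greatest level of a node $v$ that is open at $x$, has $d(v,x)\ge3K$ and recurs below $x'$. Let $u$ be the topmost node of level $\ell$ that is open at $x$ and recurs below $x'$. Let $u=y_0<\dots<y_{3K}$ be the first nodes of level $\ell$ on $[u,x]$. By Lemma 3.4(2), the nodes $y_K,\dots,y_{3K}$ are late, hence guarded.

Apply Lemma 3.1 to the entries of $g$ into $y_{2K},\dots,y_{3K}$. We obtain nodes $z_1<z_2<z_3<z_4$, a common phase $p$ and a greatest level $m$. Put $z=z_2$ and $f=g_z$.

We shall construct a thread to a pair $(z,z')$ such that:

- $z'>x'$, and all levels on $[x',z']$ are at most $\ell$;
- $z'$ serves $f$, and all late proper ancestors of $z$ are guarded for $f$.

This will suffice. By the induction hypothesis, $f$ succeeds at $z'$. By Lemma 3.4(3),
$$(p,p)\in D_m(z_3,z_4)=D_m(\alpha z_3,z').$$
So a walk of $T'$ with levels at most $m$ leads from the entry into $\alpha z_3$ to the entry into $z'$, both in phase $p$. Lemma 2.4, applied in the outputs to $f\le g_{z_3}$, shows that $g_{z_3}$ succeeds at $\alpha z_3$. This contradicts the fact that $z_3$ is guarded.

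**(c) Covered pairs.** Let $u\le y\le w\le z$ and $\mathrm{st}(y')=\mathrm{st}(y)$. A *$(y,y')$-image* of $w$ is a node $w'\ge y'$ with the state of $w$, such that no level on $[y',w']$ exceeds the greatest level on $[y,w]$.

Call $(y,y')$ *covered* if every extension $h$ of $f$ that ends with an exit from $y$ satisfies one of two conditions:

- $h$ succeeds at $y'$;
- some $w\in(y,z]$ is a *witness*, meaning that the prefix of $h$ ending with the exit from $w$ succeeds at every $(y,y')$-image of $w$.

If $y'$ serves $g_y$, then $(y,y')$ is covered. If $(z,z')$ is covered, then $z'$ serves $f$.

**(d) Hops produce covered pairs.** Let $u\le v\le w_0<\dots<w_K\le z$ be nodes of a thread $\gamma$, all of the same level, with $v$ open at $w_K$. Suppose all the pairs $(w_i,\gamma w_i)$ are covered. Let $v'>\gamma w_K$ have the state of $v$, with all levels on $[\gamma w_K,v']$ at most $\mathrm{lev}(v)$. We claim that $(v,v')$ is covered.

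Let $h$ extend $f$ and end with an exit from $v$. It exits $w_K,\dots,w_0$ in this order. Lemma 3.1 selects nodes $v_1>v_2>v_3>v_4$ among them, a phase $q$ and a level $m'$. Let $h^i$ be the prefix of $h$ that ends with the exit from $v_i$.

Suppose first that $h^2$ succeeds at $\gamma v_2$. For any $(v,v')$-image $w'$ of $v_3$, Lemma 3.4(3) gives
$$(q,q)\in U_{m'}(v_2,v_1)=U_{m'}(\gamma v_2,w').$$
Thus a walk with levels at most $m'$ leads from the exit from $w'$ to the exit from $\gamma v_2$, both in phase $q$. By Lemma 2.4, $h^3$ succeeds at $w'$. Hence $v_3$ is a witness for $h$.

Otherwise $h^2$ has a witness $w\in(v_2,z]$ relative to $(v_2,\gamma v_2)$. The levels on $[v,v_2]$ and on $[\gamma v_2,v']$ are at most $\mathrm{lev}(v_2)$. So every $(v,v')$-image of $w$ is a $(v_2,\gamma v_2)$-image, and $w$ is a witness for $h$.

**(e) Steps preserve covered pairs.** Let $\gamma$ be a thread to a covered step $(y,y')$, with $u\le y<z$ and $y'>x'$. Suppose its late nodes are guarded for $f$. Let $c$ be the child of $y$ towards $z$. We claim that $(c,c^\circ)$ is covered.

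Let $h$ extend $f$, end with an exit from $c$, and have no witness relative to $(c,c^\circ)$. Every $(c,c^\circ)$-image is a $(y,y')$-image. So no node of $(c,z]$ is a witness, relative to $(y,y')$, for an extension of $h$ that exits $y$.

If $c$ is such a witness, then $h$ succeeds at $c^\circ$, which is a $(y,y')$-image of $c$. If not, every extension of $h$ ending with an exit from $y$ succeeds at $y'$. Then $h$ succeeds at $c^\circ$ by (a).

**(f) The construction.** Hop from $(x,x')$ to a pair $(u,u')$. This pair is covered by (d), applied to the guarded nodes $y_K,\dots,y_{2K}$. We now maintain a thread $\gamma$ to a pair $(y,y')$, with $y\in[u,z]$, such that:

- $\gamma$ agrees with $\alpha$ on the proper ancestors of $u$;
- all its pairs on $[u,y]$ are covered, and no node of $[u,y)$ is late;
- $y'>x'$, and all levels on $[x',y']$ are at most $\ell$.

Observe that if $v$ is open at $y$, recurs below $y'$ and has level at most $\ell$, then $v\ge u$. If $\mathrm{lev}(v)<\ell$, this follows from openness. If $\mathrm{lev}(v)=\ell$, then $v$ is open at $x$ and recurs below $x'$, so it follows from the choice of $u$.

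If $y=z$, stop. Otherwise there are two cases.

*The node $y$ is late*, because of a node $v$. Then $v\ge u$ by the observation. Hop to a recurrence of $v$. The new pair is covered by (d), applied to the first $K+1$ nodes of level $\mathrm{lev}(v)$ on $[v,y]$.

*The node $y$ is not late.* Then $(y,y')$ is a step. If it were not, some $v$ open at $y$ with $d(v,y)\ge3K$ would recur below $y'$. A level $\mathrm{lev}(v)>\ell$ would contradict the choice of $\ell$, since $v$ would be open at $x$ and recur below $x'$. So $v\ge u$. By Lemma 3.4(2), the last node of level $\mathrm{lev}(v)$ on $[v,y]$ would be late, which is impossible.

The only late nodes of $\gamma$ are now proper ancestors of $u$, and these are guarded for $f$. Extend $\gamma$ to the child of $y$ towards $z$. The new pair is covered by (e).

Both moves preserve the invariants and take $y'$ strictly downwards. The process therefore stops, at a covered pair $(z,z')$. Its thread has the properties required in (b). ∎

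**Lemma 3.6.** *For every sweep $Y$ and every gauge on its outputs, there is a gauge on its inputs such that $T\sqsubseteq T'$ implies $Y(T)\sqsubseteq Y(T')$. This holds for any set of blocked nodes in $T'$, a node of $Y(T')$ being blocked when its site is.*

*Proof.* Apply Lemma 3.5 to the two roots and the initial entry. There are no proper ancestors. Exits from the root succeed by (S), since they are unblocked leaves with equal letters and states. ∎

## 4. Compression is almost full

In this section no node is blocked, and trees carry arbitrary labellings by the states of a fixed gauge. We apply the minimal bad sequence argument of Nash-Williams (1963) once for each level. An additional diagonal argument provides the repetitions required by (J).

**Lemma 4.1.** *The relation $\lhd$ is almost full on the set of all nodes of all labelled trees.*

*Proof.* Suppose not. For a sequence $s$ of nodes, define:

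- $\mathrm{Low}_\ell(s)$, the set of nodes $y>x$, with $x$ in $s$, such that all levels on $(x,y]$ are at most $\ell$;
- $\mathrm{Rim}_\ell(s)$, the set of nodes $y>x$, with $x$ in $s$, such that $\mathrm{lev}(y)>\ell$ and all levels strictly between $x$ and $y$ are at most $\ell$.

We show by descending induction on $\ell$ that there is a bad sequence $s$ such that $\lhd$ is almost full on $\mathrm{Rim}_\ell(s)$. For $\ell=N$ the rim is empty. For $\ell=0$ it is the set of children of the nodes of $s$. We may then pass to nodes with a common letter and state, and use almost fullness of products. Rule (S) gives the desired contradiction.

Let $s$ satisfy the statement for $\ell\ge1$, and suppose the statement fails for $\ell-1$. Let $\mathcal U$ consist of $s$ and $\mathrm{Low}_\ell(s)$. For a sequence $s'$ in $\mathcal U$, every node of $\mathrm{Rim}_{\ell-1}(s')$ either belongs to $\mathrm{Rim}_\ell(s)$ or is a node of level $\ell$ in $\mathrm{Low}_\ell(s')$. Consequently:

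> (†) For every bad sequence $s'$ in $\mathcal U$, there is a bad sequence of nodes of level $\ell$ in $\mathrm{Low}_\ell(s')$.

For nodes of level $\ell$, write $u\ll y$ if $u\lhd y$ or $u$ recurs below $y$.

(1) There is a $\lhd$-bad sequence $s^0$ of nodes of level $\ell$ in $\mathcal U$ such that $\ll$ is almost full on the nodes of level $\ell$ in $\mathrm{Low}_\ell(s^0)$.

If $\ll$ is almost full on all nodes of level $\ell$ in $\mathcal U$, this follows from (†). Otherwise choose a $\ll$-bad sequence $s^0=(z_i)$ of such nodes, each $z_i$ having the smallest subtree possible given its predecessors. This sequence is also $\lhd$-bad.

Suppose $(y_k)$ is a $\ll$-bad sequence of nodes of level $\ell$, with $y_k\in\mathrm{Low}_\ell(z_{i_k})$. Drop initial terms so that $i_0$ is least among the $i_k$. Since $z_i\ll y_k$ implies $z_i\ll z_{i_k}$, the sequence $z_0,\dots,z_{i_0-1},y_0,y_1,\dots$ is $\ll$-bad. This contradicts the choice of $z_{i_0}$.

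(2) Given a $\lhd$-bad sequence $s^k$, apply (†) $r+1$ times. Pass to a subsequence $y_0,y_1,\dots$ with constant state. There is a node $u_k\in\mathrm{Low}_\ell(s^k)$ of level $\ell$, open at $y_0$, with $d(u_k,y_0)\ge r$. For $j\ge1$, this node does not recur below $y_j$, since otherwise $y_0\lhd y_j$ by (J). Put $s^{k+1}=(y_1,y_2,\dots)$.

For $k'>k$, the node $u_{k'}$ lies in $\mathrm{Low}_\ell(s^{k+1})$. If $u_k\ll u_{k'}$, then $u_k$ would recur below a node of $s^{k+1}$, which we have just excluded. Hence $(u_k)$ is $\ll$-bad, contradicting (1). ∎

## 5. Strict compressions

To pump a language we need outputs that grow at every stage. We follow a long branch of the output back through the sweeps, down to a branch of the original term, and pump there. Following a single branch through the orders is an idea of Parys (2017) and of Asada and Kobayashi (2017). Here blocked nodes carry the growth forward again.

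**Definition 5.1.** A *marked tree* $(T,P,X)$ is a tree with a root-to-leaf branch $P$ and a set $X\subseteq P$ of *marked* nodes. We view it as a tree over an enlarged alphabet. Given a gauge on marked trees, we write $S\sqsubset S'$ if $S\sqsubseteq S'$ holds with some marked node of $S'$ blocked.

**Lemma 5.2.** *Let $\mathcal R$ be a regular set of trees and $F$ a composition of sweeps. Let $\mathcal M$ be a regular set of marked trees, and fix a gauge on marked trees. Suppose $|X|$ is unbounded over the triples $(F(M),P,X)\in\mathcal M$ with $M\in\mathcal R$.*

*Then there are $M_i\in\mathcal R$ with $|M_i|=O(i+1)$, and $S_i=(F(M_i),P_i,X_i)\in\mathcal M$, such that $S_0\sqsubset S_1\sqsubset\cdots$.*

*Proof.* By induction on the number of sweeps.

(1) Suppose there is no sweep. The members of $\mathcal M$ whose underlying tree is in $\mathcal R$ form a regular set. Ordinary pumping along $P$ gives members $V_k=C[E^k[t]]$ for all $k\ge1$. The path from the root of $E$ to its hole, called its *spine*, lies on $P$ and contains a marked node. Replacing $E$ by a power, we may assume that $E$ is idempotent for the congruence of (P3).

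Corresponding nodes in the copies of $E$ other than the first and last then have equal states, independent of $k$. For $k\ge2$, the states in $C$, in $t$, and in the first and last copies are also independent of $k$.

Let $k\ge r+3$. Choose a spine node of greatest level in a middle copy. Let $u$ and $x$ be its occurrences in copies $2$ and $r+2$ of $V_k$. Let $x'$ and $u'$ be its occurrences in copies $r+2$ and $r+4$ of $V_{k+r+2}$.

The subtrees at $u$ and $u'$ are identical, with identical states. So $x\lhd x'$ by (J), and (S) relates the parts outside the subtrees at $x$ and $x'$. This derivation takes no step in copy $r+3$, whose marked node can therefore be blocked. Take $S_i=V_{r+3+i(r+2)}$.

(2) Let $F=Y\circ F'$. A branch of $Y(T)$ is a walk, and each node of $T$ is the site of boundedly many of its configurations. The branch and its marks can therefore be recorded by a labelling of $T$. There is a sweep $Y^+$ that reads such a recording and outputs $Y(T)$ with the branch and marks. It imitates $Y$, at the same sites, and remembers whether it is still on the recorded walk.

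Say that a node $y$ of a branch $P'$ *carries* itself and all nodes in the subtrees that leave $P'$ at $y$. Let $\mathcal M'$ consist of the marked trees $(T,P',X')$ that have a recording with two properties:

- its image under $Y^+$ belongs to $\mathcal M$;
- every node of $X'$ carries the site of a marked configuration.

By Lemma 1.4 and (P1), the set $\mathcal M'$ is regular.

The hypothesis of the lemma holds for $F'$ and $\mathcal M'$. Indeed, many marked configurations have many distinct sites. Choose $P'$ by always descending to a child whose subtree contains the most such sites. Their number stays constant except at nodes that carry one. There it falls from $q$ to at least $(q-1)/b$, where $b$ bounds the ranks. Hence unboundedly many nodes of $P'$ carry a site.

For each member of $\mathcal M'$, choose the least suitable recording, which is definable by (P4). Lemma 3.6 for $Y^+$ gives a gauge on recorded trees. Pull it back along this choice, and include in the state both the recording label and membership in $P'$. The induction hypothesis for this gauge gives $M_i$ and a chain $S'_0\sqsubset S'_1\sqsubset\cdots$ in $\mathcal M'$.

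Let $z'$ be the blocked marked node of $S'_{i+1}$. We may also block every node that $z'$ carries. To see this, note that a derivation takes no step at $z'$. It could therefore enter a subtree leaving the branch at $z'$ only by (J), from a node of the branch. But (J) from a node of the branch uses an ancestor $u$ on the branch. Its recurrence $u'$ has the same state, so it is on the branch too.

Let $S_i$ be the image under $Y^+$ of the chosen recording of $S'_i$. Lemma 3.6 gives $S_i\sqsubseteq S_{i+1}$ with every configuration blocked whose site is carried by $z'$. One of these is marked. Thus $S_i\sqsubset S_{i+1}$. ∎

## 6. From compressions to chains

For closed safe terms $t,t'$ of type $\kappa$, write $t\preceq_\kappa t'$ if
$$\mathrm{tree}(C[t])\preceq\mathrm{tree}(C[t'])$$
for every closed safe term $C:o$ over $\Sigma$ and one additional constant $\square:\kappa$. Here $C[t]$ is obtained by substituting $t$ for $\square$.

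**Theorem 6.1.** *Each $\preceq_\kappa$ is a well quasi-order on the closed safe terms of type $\kappa$, modulo βη. These relations are closed under application, and $\preceq_o$ is homeomorphic embedding of normal forms.*

*Proof.* Reflexivity, transitivity, invariance under βη and closure under application follow from the definition. At type $o$, the normal form of $C$ is a tree with holes, which gives the last assertion.

Let $t_0,t_1,\dots$ be closed safe terms of type $\kappa$. Normalisation preserves safety, so we may assume that these terms and all the terms $C$ are normal. By the subformula property, they use only types from a finite set determined by $\kappa$. Lemmas 1.5, 3.6 and 2.3 then give a single gauge such that $M\sqsubseteq M'$ implies $\mathrm{tree}(M)\preceq\mathrm{tree}(M')$ for closed safe terms of type $o$ using these types.

Pass to a subsequence of the $t_i$ lying in one class of the congruence of (P3). Each of the finitely many classes of one-hole contexts induces a labelling of the $t_i$ by states. By Lemma 4.1 and closure under finite intersections, there are $i<j$ such that $t_i\sqsubseteq t_j$ under all these labellings.

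For a one-hole context $D$, the nodes of $D$ have the same states in $D[t_i]$ and $D[t_j]$. Rule (S) therefore gives $D[t_i]\sqsubseteq D[t_j]$. Replacing the occurrences of $t_i$ in $C[t_i]$ one at a time, and using transitivity of $\preceq$ on trees, we obtain $t_i\preceq_\kappa t_j$. ∎

This is Conjecture 7 of Asada and Kobayashi for the safe λ-calculus. As they observe, it implies the corresponding periodicity statement.

**Theorem 6.2.** *Every infinite tree language generated by a safe grammar of order $n$ contains a chain $\pi_0\prec\pi_1\prec\cdots$ with $|\pi_i|\le\exp_n(ci+d)$, for some constants $c,d$. For a word language of order $n\ge1$, the bound is $\exp_{n-1}(ci+d)$.*

*Proof.* Take $\mathcal R$ from Lemma 1.2 and $F$ from Lemma 1.5. Let $\mathcal M$ consist of the marked trees $(T,P,X)$ in which $P$ lies in some resolution and $X$ is the set of $\Sigma$-nodes of $P$. This set is regular. An infinite language has trees of unbounded height, so the hypothesis of Lemma 5.2 holds.

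In each member of $\mathcal M$, choose the least resolution containing $P$. Use the gauge with one level and $r=1$ whose state tells whether a node belongs to that resolution. Lemma 5.2 gives terms $M_i$ of size $O(i+1)$ and a chain $S_0\sqsubset S_1\sqsubset\cdots$. The values $\pi_i$ of the chosen resolutions belong to the language. By Lemma 2.3, they satisfy $\pi_i\prec\pi_{i+1}$.

Each of the $n$ sweeps increases size at most exponentially, which gives the bound for trees. For words, a resolution is a single walk of the last sweep. Its length is linear in the size of that sweep's input, which saves one exponential. ∎

In particular, suppose the words of an infinite language of an order-$n$ pushdown automaton, $n\ge1$, have lengths $l_0<l_1<\cdots$. Then $l_i\le\exp_{n-1}(ci+d)$ for all $i$. For instance, $\{a^{\exp_{n-1}(k^2)}\mid k\ge0\}$ is not such a language.
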